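\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\we}{\wedge}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[The growth of the Chow polylogarithm]{Integrals of logarithmic forms on algebraic cycles and the growth of the Chow polylogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
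We determine how fast Goncharov's Chow $n$-logarithm can grow with the degree of the cycle. Its supremum in degree at most $d$ is asymptotic to a positive constant times $d^{(2n-1)/(n-1)}$. For $n=2$ the supremum is exactly $d^3$ times the volume of the regular ideal tetrahedron. We deduce this from a formula which expresses the Chow dilogarithm of a curve of any genus as an average of the Bloch--Wigner function over the Jacobian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chow $n$-logarithm $\cP_n$ of Goncharov \cite{G1}, \cite{G2} is the integral of a logarithmic form over a cycle of dimension $n-1$ in $\PP^{2n-1}$. It computes the regulator on the higher Chow group $CH^n(\CC,2n-1)$, and on linear cycles it represents a Borel class. This paper solves the problem of bounding $\cP_n$ in terms of the degree of the cycle. The admissible cycles of a given degree form a non-compact space, and already for lines $\cP_n$ does not extend continuously to its boundary. So even the existence of a bound requires proof. We find the order of growth for every $n$, and the exact maximum for $n=2$.

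The case of a line shows what to expect. Let $D$ be the Bloch--Wigner dilogarithm and let $a\in\CC-\{0,1\}$. The functions $z-a$, $z$, $z-1$ embed $\PP^1$ as a line $Z$ in $\PP^3$, and
\begin{equation}\label{example}
|\cP_2(Z)|=\frac1\pi\bigg|\int_{\PP^1}\log|z-a|\;d\log|z|\we d\log|z-1|\bigg|=|D(a)|.
\end{equation}
The integral is the Euclidean volume enclosed by the amoeba of $Z$. The right hand side is the volume of an ideal hyperbolic tetrahedron, so it is at most $v_3=D(e^{\pi\ii/3})=1.0149\dots$. Raising the three functions to the $d$-th power gives a curve of degree $d$ and multiplies (\ref{example}) by $d^3$. We will see that no curve of degree $d$ does better, whatever its genus.

In \S\ref{sec:volume} we recall the definition of $\cP_n$ and write it as a volume, as in (\ref{example}). In \S\ref{sec:growth} we prove that every cycle $Z$ satisfies
\begin{equation}\label{intro bound}
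|\cP_n(Z)|\le 2^{n-2}\pi^n\binom{2n-2}{n-1}^{-1}(\deg Z)^{\frac{2n-1}{n-1}},
\end{equation}
and that the supremum $M_n(d)$ of $|\cP_n|$ in degree at most $d$ is asymptotic to $\gamma_n d^{(2n-1)/(n-1)}$ with $\gamma_n>0$ (Theorem \ref{th:growth}). The amoeba of $Z$ is a real hypersurface in $\RR^{2n-1}$. B\'ezout's theorem bounds the areas of its coordinate projections, and the Loomis--Whitney inequality then bounds the enclosed volume.

This argument does not give the best constant. For $n=2$ we obtain it in a different way. Let $X$ be a compact Riemann surface of genus $g$. A general line bundle $L$ of degree $g+1$ defines a map $\phi_L\colon X\to\PP^1$. Let $N_L\colon\CC(X)^\times\to\CC(\PP^1)^\times$ be the associated norm. In \S\ref{sec:average} we prove that
\begin{equation}\label{intro average}
\cP_2(X;f_1,f_2,f_3)=\int_{\Pic^{g+1}(X)}\cP_2(\PP^1;N_Lf_1,N_Lf_2,N_Lf_3)\,dL,
\end{equation}
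where $dL$ is the invariant probability measure (Theorem \ref{th:average}). The integrand is an explicit sum of values of $D$ at cross-ratios of images of the zeros and poles of the $f_j$. Thus the Chow dilogarithm of any curve is the mean volume of a random collection of ideal tetrahedra.

In \S\ref{sec:sharp} we deduce from (\ref{intro average}) that
$$
M_2(d)=v_3\,d^3,
$$
and that the curves described above are the only extremal ones (Theorem \ref{th:tetra}). We also prove the sharp inequality
$$
|\cP_2(X;f_1,f_2,f_3)|\le v_8\,\deg f_1\,\deg f_2\,\deg f_3,
$$
where $v_8=4D(\ii)=3.6638\dots$ is the volume of the regular ideal octahedron (Theorem \ref{th:octa}). It has a counterpart for smooth functions, whose best constant is the same on all compact Riemann surfaces (Corollary \ref{cor:smooth}). We do not determine $\gamma_n$ for $n\ge3$.

We now compare these results with earlier work. We have not seen the growth problem stated for cycles of arbitrary degree, but several cases have been studied. For linear cycles it asks whether the Grassmannian polylogarithm is bounded, which bears on Dupont's problem \cite{Du} on the boundedness of characteristic classes of flat bundles. The Grassmannian trilogarithm was computed in \cite{GZ}, and Rojas \cite{Ro} expresses the Grassmannian $n$-logarithm as an integral over an ideal simplex. The norm of the Borel class of degree three was found in \cite{BBI}. Kupers, Rudenko and Sierra show that the Hodge correlators of $\PP^1$, which are sums of integrals over special linear cycles, are bounded (\cite{KRS}, Proposition 7.3).

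For curves of genus at most one, Goncharov \cite{G2} expressed $\cP_2$ explicitly through $D$. In genus zero his formula gives a cubic bound at once. Rudenko \cite{Ru} proved Goncharov's conjecture that such an expression exists in every genus; see also \cite{Bol}. He remarks that no explicit construction is known in genus greater than one, and his theorem gives no estimate for the number of terms. Formula (\ref{intro average}) is explicit in every genus, but it concerns the real number $\cP_2$ and not its lift to the Bloch group.

The area estimate in \S\ref{sec:growth} is due to Mikhalkin \cite{Mi} and extends a theorem of Passare and Rullg\aa rd \cite{PR}. The use of the Loomis--Whitney inequality follows Gagliardo's proof of the Sobolev inequality \cite{Ga}. Formula (\ref{intro average}) has two classical analogues: Bost's expression of the Arakelov--Green function as an integral of a theta function \cite{Bo}, and Kirchhoff's expression of the current in a network as an average over spanning trees.

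\section{The Chow polylogarithm as a volume}
\label{sec:volume}

\subsection{Logarithmic forms}

All varieties are over $\CC$, and $\ii=\sqrt{-1}$.

\begin{definition}
Let $X$ be a smooth projective variety. A logarithmic function on $X$ is a finite sum $\varphi+\sum a_j\log\|s_j\|$, where $\varphi$ is a smooth real function, $a_j\in\RR$, and $s_j$ is a non-zero holomorphic section of a Hermitian line bundle. We denote by $\cE(X)$ the algebra generated by the smooth forms, the logarithmic functions and their differentials. Its elements are regarded as smooth forms on complements of divisors.
\end{definition}

The algebra $\cE(X)$ is stable under $d$. It contains $d\log|f|$ for a non-zero rational function $f$, but in general not $d\arg f$. For this reason the Stokes formula holds in $\cE(X)$ without a residue term.

\begin{proposition}[Stokes formula]\label{stokes}
Every form of top degree in $\cE(X)$ is absolutely integrable. If $\eta\in\cE(X)$ has degree $2\dim X-1$, then $\int_Xd\eta=0$.
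\end{proposition}

Statements of this kind are well known (compare \cite{Ko}, \S6.6). We give the proof in Appendix \ref{app}.

\subsection{The function $\cP_n$}

We fix $n\ge2$ and put
$$
k=n-1,\qquad m=2n-1=2k+1.
$$
Let $X$ be a smooth projective variety of dimension $k$, and let $f_1,\dots,f_m\in\CC(X)^\times$. We write $u_j=\log|f_j|$ and $\theta_j=\arg f_j$. Let $\Alt$ denote the signed sum over all permutations of the functions.

\begin{definition}[\cite{G2}, \S1.3 and \S2.4]
We set
$$
r_{2k}=\Alt\sum_{j=0}^k
\frac{u_1\,du_2\we\dots\we du_{2j+1}\we\ii\,d\theta_{2j+2}\we\dots\we\ii\,d\theta_m}{(2j+1)!\,(2k-2j)!}
$$
and
$$
\cP_n(X;f_1,\dots,f_m)=(2\pi\ii)^{-k}\int_Xr_{2k}.
$$
\end{definition}

By a \emph{cycle} we mean an integral combination $Z=\sum n_jZ_j$ of distinct irreducible subvarieties of $\PP^m$ of dimension $k$, none of which lies in a coordinate hyperplane. We put $\deg Z=\sum|n_j|\deg Z_j$. A cycle is \emph{admissible} if it is effective and meets every intersection of coordinate hyperplanes properly.

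For irreducible $Z$ we define $\cP_n(Z)$ by taking for $X$ a resolution of $Z$ and for $f_j$ the function $z_j/z_0$. We extend this linearly. For any $X$ and $f=(1:f_1:\dots:f_m)$, the change of variables formula gives $\cP_n(X;f_1,\dots,f_m)=\cP_n(f_*[X])$.

We put
$$
\omega_j=du_1\we\dots\we\widehat{du_j}\we\dots\we du_m,\qquad V=\int_Xu_1\omega_1 .
$$
By Proposition \ref{stokes} the integral $V$ converges absolutely. The same proposition, applied to $u_1u_2\,du_3\we\dots\we du_m$, shows that $V$ is alternating in the $f_j$. In particular $\int_Xu_j\omega_j=(-1)^{j-1}V$.

Part (1) below is \cite{Mi}, Lemma on the equality of the two volume forms, and part (2) is essentially \cite{G2}, Proposition 5.3. We repeat the computation to fix the constant.

\begin{proposition}\label{P is V}
\begin{enumerate}
\item We have $\omega_j=d\theta_1\we\dots\we\widehat{d\theta_j}\we\dots\we d\theta_m$.
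\item We have $\cP_n(X;f_1,\dots,f_m)=(2\pi\ii)^{-k}(-4)^k\binom{2k}{k}^{-1}V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $du_j=(\partial+\bar\partial)u_j$ and $\ii\,d\theta_j=(\partial-\bar\partial)u_j$. Let $h_1,\dots,h_{2k}$ be $2k$ of the functions $u_j$, and put
$$
W=\Alt(\partial h_1\we\dots\we\partial h_k\we\bar\partial h_{k+1}\we\dots\we\bar\partial h_{2k}).
$$
A form of degree $2k$ on $X$ has type $(k,k)$. Moreover $W$ is unchanged if the operators $\partial$ and $\bar\partial$ are placed in a different order. Hence, for operators $\alpha_l=x_l\partial+y_l\bar\partial$ with constant coefficients,
\begin{equation}\label{coefficient}
\Alt(\alpha_1h_1\we\dots\we\alpha_{2k}h_{2k})
=\Big(\text{coefficient of $s^kt^k$ in }\prod_l(x_ls+y_lt)\Big)\,W.
\end{equation}
Taking all $\alpha_l=\partial+\bar\partial$ gives $W=(k!)^2\,dh_1\we\dots\we dh_{2k}$. Taking all $\alpha_l=\partial-\bar\partial$ then gives (1).

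By the binomial theorem,
$$
\sum_{j=0}^k\frac{(s+t)^{2j}(s-t)^{2k-2j}}{(2j+1)!\,(2k-2j)!}=\frac{4^k}{m!}\cdot\frac{s^m+t^m}{s+t}.
$$
The coefficient of $s^kt^k$ here is $(-4)^k/m!$. So (\ref{coefficient}) gives
$$
r_{2k}=\frac{(-4)^k(k!)^2}{m!}\sum_{j=1}^m(-1)^{j-1}u_j\omega_j .
$$
Each term of the last sum has integral $V$, which proves (2).
\end{proof}

\section{The growth of the Chow polylogarithm}
\label{sec:growth}

\subsection{Statement of the theorem}

Let $M_n(d)$ be the supremum of $|\cP_n(Z)|$ over the admissible cycles $Z$ of degree at most $d$. We put
$$
C_n=2^{n-2}\pi^n\binom{2n-2}{n-1}^{-1}.
$$

\begin{theorem}\label{th:growth}
Let $n\ge2$.
\begin{enumerate}
\item Every cycle $Z$, admissible or not, satisfies
$$|\cP_n(Z)|\le C_n(\deg Z)^{\frac{2n-1}{n-1}}.$$
\item The limit
$$\gamma_n=\lim_{d\to\infty}M_n(d)\,d^{-\frac{2n-1}{n-1}}$$
exists, and $0<\gamma_n\le C_n$.
\end{enumerate}
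\end{theorem}

\begin{remark}\rm
On Bloch's cubical cycle complex, $\cP_n$ applied to the coordinate functions induces the Beilinson regulator, up to a non-zero factor \cite{BFT}. Suppose that $\xi\in CH^n(\CC,2n-1)$ has non-zero regulator. By (1), there is $c>0$ such that for every $N\ge1$ and every cycle representing $N\xi$, the closure of that cycle in $\PP^{2n-1}$ has degree at least $cN^{(n-1)/(2n-1)}$.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{th:growth}}

Let $Z$ be an irreducible cycle of degree $d$ and let $X\to Z$ be a resolution. Let $Y\subset X$ be the inverse image of the torus $(\CC^\times)^m$. Then $Y$ is an oriented manifold of real dimension $m-1$, and $u=(u_1,\dots,u_m)\colon Y\to\RR^m$ is a proper smooth map. We set
$$
A_j=\int_Y|\omega_j| .
$$
The upper bound rests on two propositions, proved in \S\ref{subsec:area} and \S\ref{subsec:LW}.

\begin{proposition}[Mikhalkin \cite{Mi}]\label{area}
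We have $A_j\le\pi^{2k}d^2$ for every $j$.
\end{proposition}

\begin{proposition}\label{enclosed}
We have $|V|\le\prod_{j=1}^m(A_j/2)^{1/(m-1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:growth} assuming these propositions]
(1) The two propositions give
$$|V|\le(\pi^{2k}d^2/2)^{m/2k}\le\tfrac12\pi^md^{m/k}.$$
By Proposition \ref{P is V} we have $|\cP_n(Z)|=(2/\pi)^k\binom{2k}{k}^{-1}|V|$. This proves (1) for irreducible cycles. The general case follows because $m/k>1$.

(2) Let $[N]\colon\PP^m\to\PP^m$ raise each coordinate to the $N$-th power. It is finite, it pulls $\mathcal O(1)$ back to $\mathcal O(N)$, and the inverse image of each coordinate subspace is that subspace. So if $Z$ is admissible, then $[N]_*Z$ is admissible and has degree $N^k\deg Z$. By multilinearity $\cP_n([N]_*Z)=N^m\cP_n(Z)$.

Hence $M_n(d)\ge\lfloor(d/e)^{1/k}\rfloor^mM_n(e)$ for all $d\ge e$, and therefore
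$$
\liminf_{d\to\infty}M_n(d)\,d^{-m/k}\ge M_n(e)\,e^{-m/k}\qquad(e\ge1).
$$
So the limit exists and equals $\sup_eM_n(e)e^{-m/k}$, which is at most $C_n$ by (1).

It remains to see that $M_n(1)>0$. The restriction of $\cP_n$ to admissible linear cycles is the Grassmannian $n$-logarithm, a function of $2n$ points of $\PP^{n-1}$ in general position. By \cite{G2}, Theorem 1.1, it defines a measurable cocycle on $GL_n(\CC)$ whose class is a non-zero multiple of the Borel class of degree $2n-1$. In particular it is not identically zero.
\end{proof}

\subsection{Proof of Proposition \ref{area}}
\label{subsec:area}

We follow \cite{Mi}. Let $Y\to(\CC^\times)^{2k}$ be the map given by the functions $f_l$ with $l\ne j$, and let $Z'\subset\PP^{2k}$ be the closure of its image. If $\dim Z'<k$, then $\omega_j=0$. Otherwise let $e$ be the degree of $Y\to Z'$ and let $\delta=\deg Z'$. Since $Z'$ is a linear projection of $Z$, we have $e\delta\le d$.

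Let $Z''$ be the smooth locus of $Z'\cap(\CC^\times)^{2k}$. Let $\operatorname{Arg}\colon Z''\to(\RR/\pi\ZZ)^{2k}$ take the arguments of the coordinates modulo $\pi$. By Proposition \ref{P is V} (1) and the area formula,
$$
A_j=e\int_{(\RR/\pi\ZZ)^{2k}}\#\operatorname{Arg}^{-1}(\theta)\,d\theta .
$$
By Sard's theorem it suffices to show that the fibre over a regular value $\theta$ has at most $\delta^2$ points.

After translating $Z'$ in the torus we may assume that $\theta=0$. The fibre then consists of the real points of $Z''$. At such a point $p$, regularity means that $T_pZ'\cap\RR^{2k}=0$. The space $T_pZ'\cap\overline{T_pZ'}$ is stable under complex conjugation and has no non-zero real vector, so it is zero. Hence $p$ is an isolated point of the intersection of $Z'$ with its complex conjugate. This intersection has at most $\delta^2$ irreducible components by B\'ezout's inequality (\cite{Fu}, Example 8.4.2). Therefore $A_j\le e\delta^2\pi^{2k}\le\pi^{2k}d^2$.
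\qed

\subsection{Proof of Proposition \ref{enclosed}}
\label{subsec:LW}

Let $t_1,\dots,t_m$ be the coordinates of $\RR^m$, and let $p_j\colon\RR^m\to\RR^{m-1}$ omit $t_j$. For $s\in\RR^{m-1}$ let $F_j(s)\subset Y$ be the fibre of $p_j\circ u$ over $s$, and let $N_j(s)$ be its cardinality. By the area formula $\int N_j=A_j<\infty$. So almost every $s$ is a regular value with finite fibre.

For $y$ in such a fibre let $\epsilon_j(y)=\pm1$ be the sign of $(-1)^{j-1}\omega_j$ at $y$. For almost all $t\in\RR^m$ we define the integers
$$
w_j^+(t)=\sum_{\substack{y\in F_j(p_jt)\\ u_j(y)>t_j}}\epsilon_j(y),
\qquad
w_j^-(t)=-\sum_{\substack{y\in F_j(p_jt)\\ u_j(y)<t_j}}\epsilon_j(y).
$$
These functions are locally integrable, since they are bounded by $N_j\circ p_j$. They count the winding number of $u$ around $t$ along the $2m$ coordinate rays. As $Y$ is not compact, we have to check that the counts agree.

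\begin{lemma}\label{winding}
The $2m$ functions $w_j^\pm$ are equal almost everywhere.
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth function on $\RR^m$ with compact support. Put
$$
I_j^+\psi=\int_{-\infty}^{t_j}\psi\,dt_j,\qquad
I_j^-\psi=-\int_{t_j}^{\infty}\psi\,dt_j,\qquad
\alpha_j^\pm=(-1)^{j-1}(I_j^\pm\psi)\,dt_{\hat\jmath},
$$
where a hat indicates an index omitted from $dt_1\we\dots\we dt_m$. The area formula gives
\begin{equation}\label{pairing}
\int_Yu^*\alpha_j^\pm=\int_{\RR^m}\psi\,w_j^\pm\,dt .
\end{equation}
Let $j<l$ and let $a,b$ be signs. The form $\eta=(I_j^aI_l^b\psi)\,dt_{\hat\jmath\hat l}$ is smooth with bounded coefficient, and
$$d\eta=(-1)^{j+l}(\alpha_l^b-\alpha_j^a).$$

Choose a smooth function $\chi$ with compact support which equals $1$ near $0$, and put $\chi_R(t)=\chi(t/R)$. Since $u$ is proper, $u^*(\chi_R\eta)$ has compact support. Hence
$$
\int_Yu^*(\chi_R\,d\eta)=-\int_Yu^*(d\chi_R\we\eta)=O\big(R^{-1}(A_1+\dots+A_m)\big).
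$$
The coefficients of $d\eta$ are bounded, so letting $R\to\infty$ gives $\int_Yu^*d\eta=0$. By (\ref{pairing}), $w_j^a=w_l^b$ almost everywhere. This holds for all $j<l$ and all signs, which proves the lemma.
\end{proof}

Let $w$ be the common function. We have $2|w|=|w_j^++w_j^-|\le N_j\circ p_j$ for every $j$. Since $w$ takes integer values,
$$
|w|\le|w|^{\frac m{m-1}}\le\prod_{j=1}^m\Big(\frac{N_j\circ p_j}2\Big)^{\frac1{m-1}}
$$
almost everywhere. The Loomis--Whitney inequality (\cite{LW}, \cite{Ga}) states that
$$\int_{\RR^m}\prod_j(h_j\circ p_j)^{\frac1{m-1}}\le\prod_j\Big(\int_{\RR^{m-1}}h_j\Big)^{\frac1{m-1}}$$
for non-negative measurable functions $h_j$. Therefore
\begin{equation}\label{w bound}
\int_{\RR^m}|w|\,dt\le\prod_{j=1}^m(A_j/2)^{\frac1{m-1}}.
\end{equation}

Finally, the equality $w_1^+=w_1^-$ shows that $\sum_{y\in F_1(s)}\epsilon_1(y)=0$ for almost all $s$. For such $s$,
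$$
\int_\RR w_1^+(t_1,s)\,dt_1=\sum_{y\in F_1(s)}\epsilon_1(y)u_1(y).
$$
We integrate over $s$. Since $u_1\omega_1$ is absolutely integrable, the area formula gives $\int w\,dt=V$. The proposition now follows from (\ref{w bound}).
\qed

\section{An averaging formula over the Jacobian}
\label{sec:average}

\subsection{The Bloch--Wigner function of a Riemann surface}

Let $X$ be a compact connected Riemann surface of genus $g$. We write $\Delta=d*d$, so that $\Delta h=(h_{xx}+h_{yy})\,dx\we dy$ in a holomorphic coordinate $x+\ii y$.

Let $A=\sum A(p)\,p$ be a divisor of degree zero with real coefficients. There is a logarithmic function $u_A$, unique up to a constant, which is harmonic off the support of $A$ and has the singularity $A(p)\log|z|$ at each point $p$. For $A=\dv f$ we may take $u_A=\log|f|$.

\begin{definition}
For real divisors $A,B,C$ of degree zero and points $a,b,c,e$ of $X$ we set
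$$
T_X(A,B,C)=-\frac1\pi\int_Xu_A\,du_B\we du_C,
$$
$$
D_X(a,b,c,e)=T_X(a-e,\,b-e,\,c-e).
$$
\end{definition}

By Proposition \ref{stokes}, $T_X$ is well defined, trilinear and alternating. Up to normalization it is a Hodge correlator in the sense of \cite{G3}. By Proposition \ref{P is V},
\begin{equation}\label{P2 T}
\cP_2(X;f_1,f_2,f_3)=-\ii\,T_X(\dv f_1,\dv f_2,\dv f_3).
\end{equation}

Fix a smooth area form $\nu$ of total mass $1$, and let $\Gamma(x,y)$ be its Green function. It is symmetric, it has the singularity $\log|x-y|$ on the diagonal, and $\Delta\Gamma(x,\cdot)=2\pi(\delta_x-\nu)$. We may take $u_{x-e}=\Gamma(x,\cdot)-\Gamma(e,\cdot)$.

\begin{lemma}\label{characterization}
Let $b,c,e$ be distinct points. Then $x\mapsto D_X(x,b,c,e)$ is the unique continuous function $W$ on $X$ such that $W(e)=0$ and, in the sense of distributions,
$$\Delta W=-2\,du_{b-e}\we du_{c-e}.$$
\end{lemma}

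\begin{proof}
Put $\eta=du_{b-e}\we du_{c-e}$. Its coefficient is $O(|z|^{-1})$ at each of the three points, so it lies in $L^{3/2}$. The map $x\mapsto\Gamma(x,\cdot)$ is continuous with values in $L^3$. Hence $U(x)=\int_X\Gamma(x,\cdot)\,\eta$ is continuous. Since $\int_X\eta=0$ by Proposition \ref{stokes}, we have $\Delta U=2\pi\eta$. Now $D_X(x,b,c,e)=-\pi^{-1}(U(x)-U(e))$, so this function has the stated properties. The difference of two solutions is harmonic on $X$ and vanishes at $e$.
\end{proof}

The Bloch--Wigner function $D(z)=\operatorname{Im}\operatorname{Li}_2(z)+\arg(1-z)\log|z|$ is continuous on $\PP^1$ and vanishes at $0,1,\infty$. It satisfies $D(\bar z)=D(1/z)=-D(z)$ and
\begin{equation}\label{dD}
dD=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z
\end{equation}
(see \cite{Za}). For a non-constant meromorphic function $r$ on $X$ it follows that
$$
*dD(r)=\log|1-r|\,d\log|r|-\log|r|\,d\log|1-r| .
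$$
This form lies in $\cE(X)$, and $D(r)$ is continuous with integrable differential. So we may integrate by parts twice against a test function, the second time by Proposition \ref{stokes}. We obtain the equality of distributions
\begin{equation}\label{Laplace D}
\Delta D(r)=-2\,d\log|r|\we d\log|1-r| .
\end{equation}
For $X=\PP^1$ and $r=z$, Lemma \ref{characterization} gives the known formula
\begin{equation}\label{genus zero}
D_{\PP^1}(z,0,1,\infty)=D(z).
\end{equation}
Since $D_{\PP^1}$ is invariant under M\"obius transformations, it is the Bloch--Wigner function of the cross-ratio.

\subsection{Pencils of degree $g+1$}
\label{subsec:pencils}

Assume that $g\ge1$. We write $J^d=\Pic^d(X)$ additively and give it the translation invariant probability measure. Let $\Theta\subset J^{g-1}$ be the divisor of effective classes.

Let $L\in J^{g+1}$ and $p\in X$. By the Riemann--Roch theorem $h^0(L-p)\ge1$, and the inequality is strict only if $K_X-L+p$ is an effective class of degree $g-2$. The classes $L$ for which this happens for some $p$ form a closed subvariety of dimension at most $g-1$. Outside it we have $h^0(L)=2$ and $L$ has no base point. So $L$ defines a map $\phi_L\colon X\to\PP^1$ of degree $g+1$, unique up to a M\"obius transformation.

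For such $L$, the unique effective divisor in the class $L-p$ is
$$E_p=\phi_L^*(\phi_L(p))-p.$$
Its support contains $q$ if and only if $L-p-q\in\Theta$. Thus for almost all $L$ the map $\phi_L$ separates any given finite set of points and is unramified at them. By Riemann's theorem (\cite{GH}, Ch.~2, \S7), $E_p$ is the pull-back of $\Theta$ under the map $x\mapsto L-p-x$.

Give $\mathcal O(\Theta)$ a Hermitian metric with translation invariant curvature. Let $\lambda$ be the logarithm of the norm of its canonical section. For $p,q\in X$ we define a logarithmic function on $J^g$ by
$$
H_{p,q}(M)=\lambda(M-p)-\lambda(M-q).
$$
The curvatures of the two terms cancel, so $H_{p,q}$ is pluriharmonic away from its singularities. By Riemann's theorem, $x\mapsto H_{p,q}(L-x)$ is therefore a choice of $u_{E_p-E_q}$.

\subsection{Statement of the averaging formula}

\begin{theorem}[Averaging formula]\label{th:average}
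Let $A,B,C$ be real divisors of degree zero on a compact Riemann surface $X$ of genus $g$. Then
$$
T_X(A,B,C)=\int_{\Pic^{g+1}(X)}T_{\PP^1}(\phi_{L*}A,\phi_{L*}B,\phi_{L*}C)\,dL .
$$
\end{theorem}

By (\ref{genus zero}) the integrand is bounded, and it is continuous on a dense Zariski open set. Since $\phi_{L*}\dv f=\dv N_Lf$, the theorem and (\ref{P2 T}) give (\ref{intro average}).

\subsection{Outline of the proof of Theorem \ref{th:average}}

The case $g=0$ is trivial, so let $g\ge1$. Both sides are trilinear and alternating. Hence we may take $A=x-e$, $B=b-e$, $C=c-e$ with $b,c,e$ distinct. For almost all $L$ we can normalize $\phi_L$ to a function $r_L$ with
$$r_L(b)=0,\qquad r_L(c)=1,\qquad r_L(e)=\infty.$$
By (\ref{genus zero}) we have to prove that
\begin{equation}\label{goal}
D_X(x,b,c,e)=\int_{J^{g+1}}D(r_L(x))\,dL .
\end{equation}
We do this by comparing Laplacians. Put $\eta_L=d\log|r_L|\we d\log|1-r_L|$. The following proposition is proved in \S\ref{subsec:mean}.

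\begin{proposition}\label{mean}
At every point $x\ne b,c,e$ we have
$$\int_{J^{g+1}}\eta_L\,dL=du_{b-e}\we du_{c-e}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:average} assuming Proposition \ref{mean}]
Let $W(x)$ be the right hand side of (\ref{goal}). It is continuous by dominated convergence, and $W(e)=0$. Since $r_L$ has degree $g+1$,
$$
\int_X|\eta_L|=(g+1)\int_{\PP^1}\big|\,d\log|z|\we d\log|1-z|\,\big|,
$$
which is finite and independent of $L$. So for a smooth function $\psi$ on $X$, Fubini's theorem, (\ref{Laplace D}) and Proposition \ref{mean} give
$$
\int_XW\,\Delta\psi=-2\int_{J^{g+1}}\Big(\int_X\psi\,\eta_L\Big)dL=-2\int_X\psi\,du_{b-e}\we du_{c-e}.
$$
Now (\ref{goal}) follows from Lemma \ref{characterization}.
\end{proof}

\subsection{Proof of Proposition \ref{mean}}
\label{subsec:mean}

The divisor of $r_L$ is $(b-e)+(E_b-E_e)$, and that of $1-r_L$ is $(c-e)+(E_c-E_e)$. By \S\ref{subsec:pencils},
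\begin{equation}\label{factorization}
\begin{aligned}
\log|r_L(x)|&=u_{b-e}(x)+H_{b,e}(L-x)+\kappa(L),\\
\log|1-r_L(x)|&=u_{c-e}(x)+H_{c,e}(L-x)+\kappa'(L),
\end{aligned}
\end{equation}
where $\kappa$ and $\kappa'$ do not depend on $x$. Let $\iota_L\colon X\to J^g$ be the map $x\mapsto L-x$. Then
\begin{equation}\label{four terms}
\begin{aligned}
\eta_L={}&du_{b-e}\we du_{c-e}+du_{b-e}\we\iota_L^*dH_{c,e}\\
&+\iota_L^*dH_{b,e}\we du_{c-e}+\iota_L^*(dH_{b,e}\we dH_{c,e}).
\end{aligned}
\end{equation}

Fix $x$. The differential of $\iota_L$ sends each tangent vector at $x$ to a translation invariant vector field on $J^g$ which does not depend on $L$. Moreover $L\mapsto L-x$ preserves the measure. So the last three terms of (\ref{four terms}) have mean zero over $L$, provided that
\begin{equation}\label{mean zero}
\int_{J^g}\alpha(\xi_1,\dots,\xi_p)\,dM=0
\end{equation}
for all invariant vector fields $\xi_j$, when $\alpha$ is one of the $p$-forms $dH_{b,e}$, $dH_{c,e}$ and $dH_{b,e}\we dH_{c,e}$.

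Each of these forms is $d\beta$ for some $\beta\in\cE(J^g)$; for the last one take $\beta=H_{b,e}\,dH_{c,e}$. Let $\tau$ be the contraction of the invariant volume form with $\xi_1,\dots,\xi_p$. It is invariant, hence closed. So the integrand of (\ref{mean zero}) is $\pm\alpha\we\tau=\pm d(\beta\we\tau)$. By Proposition \ref{stokes} it is absolutely integrable and has integral zero.
\qed

\section{Sharp bounds for the Chow dilogarithm}
\label{sec:sharp}

We use two consequences of (\ref{dD}). For $0<\theta<\pi$ and $z=\rho e^{\ii\theta}$,
$$
\frac{\partial D}{\partial\rho}=-\frac{\sin\theta\,\log\rho}{|1-z|^2},\qquad
\frac{d}{d\theta}D(e^{\ii\theta})=-\log\Big(2\sin\frac\theta2\Big).
$$
Hence $0<D(\rho e^{\ii\theta})\le D(e^{\ii\theta})$, with equality on the right only for $\rho=1$. The function $D(e^{\ii\theta})$ is strictly concave on $(0,\pi)$ and is maximal at $\pi/3$. In particular $|D|\le v_3$, and $D=\pm v_3$ only at $e^{\pm\pi\ii/3}$.

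\subsection{Space curves}

\begin{proposition}\label{four points}
We have $|D_X(a,b,c,e)|\le v_3$ for all points $a,b,c,e$ of $X$. The inequality is strict if $g\ge1$.
\end{proposition}

\begin{proof}
If two of the points coincide, then $D_X=0$. Otherwise the inequality follows from (\ref{goal}).

Suppose that $g\ge1$ and that equality holds. Then $|r_L(a)|=1$ for almost all $L$. As $r_L(c)=1$, (\ref{factorization}) shows that $H_{b,e}(L-a)-H_{b,e}(L-c)$ is constant in $L$. This is a logarithmic function on $J^{g+1}$ with singular divisor
$$
(\Theta+a+b)+(\Theta+c+e)-(\Theta+a+e)-(\Theta+c+b).
$$
The divisor $\Theta$ is irreducible and is not preserved by any non-zero translation. Distinct points of $X$ are not linearly equivalent. Hence the first term is not cancelled, and the function is unbounded. This is a contradiction.
\end{proof}

\begin{theorem}\label{th:tetra}
Let $f=(1:f_1:f_2:f_3)\colon X\to\PP^3$ be a map with $f_j\in\CC(X)^\times$, and suppose that $d=\deg f^*\mathcal O(1)\ge1$. Let $B_0,\dots,B_3$ be the pull-backs of the coordinate planes. Then
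$$
|\cP_2(X;f_1,f_2,f_3)|\le v_3\,d^3 .
$$
Equality holds if and only if $X\simeq\PP^1$ and $B_j=d\,p_j$, where $p_0,\dots,p_3$ are the vertices of a regular ideal tetrahedron. In particular $M_2(d)=v_3d^3$ and $\gamma_2=v_3$.
\end{theorem}

\begin{proof}
We have $\dv f_j=B_j-B_0$. Let $x_j$ run over the $d$ points of $B_j$, counted with multiplicity. In the exterior algebra on the divisors,
$$
\sum_{x_0,x_1,x_2,x_3}\ \bigwedge_{j=1}^3(x_j-x_0)=d\,\bigwedge_{j=1}^3(B_j-B_0).
$$
Indeed, each term in the expansion of the left hand side involves exactly three of the four points, and the sum over the remaining point gives the factor $d$. Therefore
$$
T_X(\dv f_1,\dv f_2,\dv f_3)=\frac1d\sum_{x_0,x_1,x_2,x_3}D_X(x_1,x_2,x_3,x_0).
$$
The sum has $d^4$ terms, so the inequality follows from (\ref{P2 T}) and Proposition \ref{four points}.

Equality holds if and only if all the terms equal $v_3$ or all equal $-v_3$. This forces $g=0$, and it means that all the quadruples have the same cross-ratio $e^{\pm\pi\ii/3}$. Any three points of such a quadruple determine the fourth. So each $B_j$ is supported at a single point, and the description of the extremal maps follows.

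For an extremal map the cycle $f_*[X]$ is admissible, because the points $p_j$ are distinct. For an arbitrary cycle we apply the inequality to the normalization of each component. This gives $M_2(d)=v_3d^3$.
\end{proof}

\subsection{Three meromorphic functions}

\begin{proposition}\label{six points}
For all points $a,a',b,b',c,c'$ of $X$ we have
$$|T_X(a-a',\,b-b',\,c-c')|\le v_8 .$$
On every $X$, the supremum of the left hand side over six distinct points is $v_8$.
\end{proposition}

\begin{proof}
By Theorem \ref{th:average} it suffices to prove the inequality for $X=\PP^1$. We may assume that $b=0$ and $b'=\infty$. By trilinearity and (\ref{genus zero}),
\begin{equation}\label{octahedron}
T_{\PP^1}(a-a',\,0-\infty,\,c-c')=D\Big(\frac ac\Big)+D\Big(\frac c{a'}\Big)+D\Big(\frac{a'}{c'}\Big)+D\Big(\frac{c'}a\Big).
\end{equation}
Here a term is read as zero if one of its two points is $0$ or $\infty$. Interchanging $a$ and $a'$ changes the sign, so it is enough to bound (\ref{octahedron}) from above.

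If some term is not positive, then the sum is at most $3v_3<v_8$. Otherwise the four ratios have arguments $\theta_1,\dots,\theta_4$ in $(0,\pi)$. The product of the ratios is $1$, so $\sum\theta_j=2\pi$. By concavity the sum is at most
$$\sum_jD(e^{\ii\theta_j})\le4D(\ii)=v_8.$$
Equality holds for $(a,a',c,c')=(1,-1,-\ii,\ii)$.

Now let $X$ be arbitrary, and take a coordinate $z$ centred at a point $p$. Choose $z_1,\dots,z_6\in\CC$ which form an extremal configuration on $\PP^1$, and consider the six points of $X$ with coordinates $\varepsilon z_j$. For almost all $L$ the map $\phi_L$ is unramified at $p$. The cross-ratios of the images of these points then tend to those of the $z_j$ as $\varepsilon\to0$. By Theorem \ref{th:average} and dominated convergence, $|T_X|$ tends to $v_8$.
\end{proof}

\begin{theorem}\label{th:octa}
Let $f_1,f_2,f_3$ be non-zero meromorphic functions on a compact Riemann surface $X$. Then
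$$
|\cP_2(X;f_1,f_2,f_3)|\le v_8\,\deg f_1\,\deg f_2\,\deg f_3 .
$$
For any prescribed positive degrees, equality is attained on $\PP^1$.
\end{theorem}

\begin{proof}
Write $\dv f_j$ as a sum of $\deg f_j$ divisors of the form $a-a'$, and apply (\ref{P2 T}) and Proposition \ref{six points}. For equality take powers of $z$, $(z-1)/(z+1)$ and $(z-\ii)/(z+\ii)$.
\end{proof}

\subsection{The case of smooth functions}

Proposition \ref{six points} does not require the divisors to be principal, so it also applies to smooth functions. We write $\|\Delta h\|=\int_X|\Delta h|$, which depends only on the conformal structure.

\begin{corollary}\label{cor:smooth}
Let $h_1,h_2,h_3$ be smooth real functions on a compact Riemann surface $X$. Then
$$
\bigg|\int_Xh_1\,dh_2\we dh_3\bigg|\le\frac{v_8}{64\pi^2}\,\|\Delta h_1\|\,\|\Delta h_2\|\,\|\Delta h_3\| .
$$
The constant is best possible on every $X$.
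\end{corollary}

\begin{proof}
We may assume that $\|\Delta h_j\|=4\pi$ for each $j$. Then $\Delta h_j=2\pi(\mu_j-\mu_j')$, where $\mu_j$ and $\mu_j'$ are probability measures with bounded densities. Up to an additive constant,
$$h_j=\iint\big(\Gamma(a,\cdot)-\Gamma(a',\cdot)\big)\,d\mu_j(a)\,d\mu_j'(a').$$
The integrals of $|\Gamma(a,x)|$ and $|d_x\Gamma(a,x)|$ against these measures are bounded in $x$. So Fubini's theorem shows that $\int_Xh_1\,dh_2\we dh_3$ is $-\pi$ times the mean of $T_X(a-a',b-b',c-c')$ with respect to the product of the six measures. Its absolute value is at most $\pi v_8$ by Proposition \ref{six points}. This is the stated inequality.

By Theorem \ref{th:average} and dominated convergence, $T_X(a-a',b-b',c-c')$ is continuous where the six points are distinct. Taking smooth measures concentrated near six almost extremal points shows that the constant cannot be lowered.
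\end{proof}

\begin{remark}\rm
In Wente's inequality the right hand side involves Dirichlet norms, and Topping \cite{To} showed that the constant in its $L^\infty$ form can be taken independent of the surface. Corollary \ref{cor:smooth} does not follow from this, because $\|\Delta h\|$ does not control the Dirichlet norm of $h$.
\end{remark}

\appendix

\section{Proof of the Stokes formula}
\label{app}

\begin{proof}[Proof of Proposition \ref{stokes}]
A form in $\cE(X)$ involves finitely many sections $s_j$. Pulling back by a birational morphism changes none of the integrals. So by resolution of singularities we may assume that the zeros of the $s_j$ lie in a divisor $S=\bigcup S_l$ with simple normal crossings. Let $\sigma_l$ be the canonical section of $\mathcal O(S_l)$, and choose a Hermitian metric on this bundle. Each $\log\|s_j\|$ is a linear combination of the functions $\log\|\sigma_l\|$ plus a smooth function.

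Take local coordinates $z_l$ in which the components of $S$ are coordinate hyperplanes. The form is locally a finite sum of terms
$$
\prod_l(\log|z_l|)^{e_l}\bigwedge_{l\in I}d\log|z_l|\we\beta ,
$$
where $\beta$ is smooth. No index is repeated in $I$, because $d\log|z_l|\we d\log|z_l|=0$. Hence the coefficients are bounded by a constant times
$$\prod_l\big(1+\big|\log|z_l|\big|\big)^{e_l}\,|z_l|^{-1},$$
which is locally integrable. This proves the first assertion.

Let $\rho\colon\RR\to[0,1]$ be a smooth function which is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Put
$$\rho_R=\prod_l\rho(R+\log\|\sigma_l\|).$$
The form $\rho_R\eta$ is smooth on $X$, so
$$
\int_X\rho_R\,d\eta=-\int_Xd\rho_R\we\eta=-\sum_l\int_X\varphi_{l,R}\;d\log\|\sigma_l\|\we\eta .
$$
Here the functions $\varphi_{l,R}$ are bounded by $\sup|\rho'|$, and they tend to $0$ pointwise on $X-S$ as $R\to\infty$. The forms $d\eta$ and $d\log\|\sigma_l\|\we\eta$ belong to $\cE(X)$, so they are absolutely integrable by the first assertion. By dominated convergence, the left hand side tends to $\int_Xd\eta$ and the right hand side tends to $0$.
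\end{proof}

\end{document}
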